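\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defnn}{Definition}
\newcommand{\tree}{\mathcal T}
\newcommand{\Gg}{\mathfrak G}
\newcommand{\Hecke}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\doverline}[1]{\overline{\overline{#1}}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\comm}{comm}

\begin{document}
\title[Representations of branch groups: short proofs]
{Short proofs on parabolic subgroups and quasi-regular representations
of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the stabiliser of a ray in a weakly branch group $G$.
Bartholdi and Grigorchuk showed that the quasi-regular representation
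$\rho_{G/P}$ is irreducible for discrete $G$, that it is a sum of
finite-dimensional representations for profinite $G$, and that five
particular groups give Gelfand pairs.

We prove these statements from the definitions. Irreducibility uses a
single rigid stabiliser. The Gelfand pairs come from a factorisation
$G=QP$ read off the generators, which works equally for all GGS groups
of odd prime degree.
\end{abstract}
\maketitle

\section*{Version fran\c caise abr\'eg\'ee}
Cette note simplifie la preuve des r\'esultats de Bartholdi et
Grigorchuk sur $\rho_{G/P}$. Un seul stabilisateur rigide suffit \`a
exclure toute orbite finie de $P$ sur le bord de l'arbre, hormis son
point fixe, d'o\`u l'irr\'eductibilit\'e dans le cas discret. Pour leurs
cinq exemples, une factorisation $G=QP$, lue sur les g\'en\'erateurs,
fournit d'un coup les orbites de $P$ sur tous les niveaux, et donc les
paires de Gelfand.

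\section{Introduction}
The main result of Bartholdi and Grigorchuk's note~\cite{BG1}, detailed
in~\cite{BG2}, describes the representation $\rho_{G/P}$ attached to a
parabolic subgroup $P$ of a branch group $G$. For discrete $G$, the
subgroup $P$ is its own commensurator and $\rho_{G/P}$ is irreducible.
For profinite $G$, the representation splits along the levels of the
tree. For five examples, its restrictions to the levels are decomposed
completely, and have no multiplicities. We give self-contained proofs of
all three parts (Theorems~\ref{thm:discrete}--\ref{thm:gelfand}). The
other results of~\cite{BG1}, such as the weak maximality and the
internal structure of $P$, are neither used nor reproved.

In the discrete case, the proofs of~\cite{BG2} and of Dudko and
Grigorchuk~\cite{DG} build an infinite $P$-orbit by induction, from
deeper and deeper rigid stabilisers. They then pass to commensurability
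and quote Mackey's criteria~\cite{Ma}. We drop both the induction and
the detour: one rigid stabiliser, isolating a point of a supposed finite
orbit, is enough. The two ingredients that remain are known. That this
stabiliser must move the point is the first step of the earlier
inductions, and is Ab\'ert's separation argument~\cite{Ab}, which we
phrase as in~\cite{Ba}. The use of $P$-fixed vectors is the idea behind
the easy half of Mackey's criterion. In the profinite case the usual
proof takes four lines, and we claim no improvement on it.

The larger saving concerns the examples, where the difficulty is to find
the orbits of $P$ on the levels. In~\cite{BG2} this follows a study of
the branching and parabolic subgroups of each group. Related
transitivity arguments appear in~\cite{BH,DD}. Kionke~\cite{Ki} treats
GGS groups through a theory of locally $2$-transitive actions and a
criterion on the defining vector. Here at most two explicit elements of
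$P$ give a factorisation $G=QP$, which settles all levels at once
(Lemma~\ref{lem:orbits}). No branching subgroup or congruence property
is needed, and a classical dimension count finishes the proof. At no
extra cost we recover Kionke's theorem that all GGS groups of odd prime
degree give Gelfand pairs~\cite[Theorem~3]{Ki}.

\section{Main definitions}
Let $\Sigma$ be an alphabet of $q\ge2$ letters. The finite words over
$\Sigma$ form a rooted tree $\tree$, and the infinite words, or
\emph{rays}, form its boundary $\partial\tree=\Sigma^\N$. Automorphisms
act on the left. If $g$ fixes the vertex $\sigma$, its \emph{section}
$g_{|\sigma}$ is defined by $g(\sigma\tau)=\sigma g_{|\sigma}(\tau)$.

For $G\le\aut(\tree)$, the \emph{rigid stabiliser} $\rist_G(\sigma)$
consists of the elements of $G$ that fix every word not beginning with
$\sigma$. It is a normal subgroup of the stabiliser $\stab_G(\sigma)$.

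\begin{defnn}
$G$ is \emph{spherically transitive} if it is transitive on each level
$\Sigma^n$. It is \emph{weakly branch} if, in addition,
$\rist_G(\sigma)\neq1$ for every vertex $\sigma$.
\end{defnn}

This includes all the branch and weakly branch groups of~\cite{BG1},
fractal or not. An element sending $\sigma\tau$ to $\sigma\tau'$ fixes
$\sigma$. So if $G$ is spherically transitive, then $\stab_G(\sigma)$ is
transitive on $\sigma\Sigma^m$ for every $m$.

\section{Main examples}\label{sec:examples}
The examples are used only in Sections~\ref{sec:alg}
and~\ref{sec:hecke}. For them we take $\Sigma=\Z/q$, and let $a$ add $1$
to the first letter of a word. An automorphism $h$ fixing the first
level is written $(h_{|1},\dots,h_{|q-1},h_{|0})$. Thus $0$ plays the
role of the last letter in~\cite{BG1}.

\subsection{The groups $\Gg$ and $\tilde\Gg$}
Here $q=2$. The groups $\Gg=\langle a,b,c,d\rangle$ and
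$\tilde\Gg=\langle a,\tilde b,\tilde c,\tilde d\rangle$ are given by
\[b=(a,c),\quad c=(a,d),\quad d=(1,b);\qquad
\tilde b=(a,\tilde c),\quad\tilde c=(1,\tilde d),\quad
\tilde d=(1,\tilde b).\]
The elements $\tilde b,\tilde d,\tilde c$ act as $a$ below the vertices
$0^i1$ with $i\equiv0,1,2\pmod 3$ respectively, and trivially elsewhere.
They are therefore commuting involutions. The products
$\tilde d\tilde b,\tilde b\tilde c,\tilde c\tilde d$ satisfy the
recursion defining $b,c,d$. Hence $\Gg\le\tilde\Gg$, $b^2=d^2=1$ and
$c=bd$.

\subsection{The groups $\Gamma$, $\overline\Gamma$, $\doverline\Gamma$}
Let $q$ be an odd prime, and let
$\varepsilon_1,\dots,\varepsilon_{q-1}\in\Z/q$ be not all zero. The
corresponding \emph{GGS group} is $\langle a,u\rangle$, where
\[u=(a^{\varepsilon_1},\dots,a^{\varepsilon_{q-1}},u).\]
Both generators have order $q$. For $q=3$, the vectors $(1,0)$, $(1,1)$
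and $(1,-1)$ give the groups $\Gamma$, $\overline\Gamma$ and
$\doverline\Gamma$ of~\cite{BG1}.

\section{Algebraic properties}\label{sec:alg}
We need only two standard facts. First, in every example, for each
element $g$ and vertex $\sigma$ there is an $\alpha\in\Z/q$ such that
\begin{equation}\label{eq:shift}
g(\sigma j)=g(\sigma)\,(j+\alpha)\qquad\text{for all }j\in\Sigma.
\end{equation}
Indeed this holds for the generators, and passes to products and
inverses.

Second, let $G$ be $\Gg$ or a GGS group, and let $H$ be the subgroup
fixing the first level. It is the stabiliser of any one letter, and is
generated by the $\langle a\rangle$-conjugates of the generators other
than $a$. The sections of these generators generate $G$, and conjugation
by $a$ permutes sections cyclically. Hence
\begin{equation}\label{eq:onto}
h\mapsto h_{|j}\ \text{ is a homomorphism of $H$ onto $G$, for each }
j\in\Sigma.
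\end{equation}
As $\langle a\rangle$ is transitive on $\Sigma$, induction on the level
shows that $G$ is spherically transitive. The same then holds for
$\tilde\Gg$.

\section{Parabolic subgroups}
The \emph{parabolic subgroup} of a ray $e=e_1e_2\dots$ is its stabiliser
$P=P_e$ in $G$. We put $P_n=\stab_G(e_1\dots e_n)$.

\begin{lem}\label{lem:finite}
If $G$ is weakly branch, then $\{e\}$ is the only finite orbit of $P_e$
in $\partial\tree$.
\end{lem}
\begin{proof}
Suppose that a ray $x\ne e$ has a finite orbit $F$. Choose a vertex
$\sigma$ of $x$ lying on no other ray of $F\cup\{e\}$, and let
$R=\rist_G(\sigma)$. Then $R$ fixes $e$, so it permutes $F$. It fixes
every point of $F$ other than $x$, so it fixes $x$ too. Being normal in
$\stab_G(\sigma)$, it fixes all the rays in $\stab_G(\sigma)x$, and
these pass through every vertex below $\sigma$. Thus $R=1$, a
contradiction.
\end{proof}

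\section{Quasi-regular representations}
For discrete $G$, the \emph{quasi-regular representation} $\rho_{G/P}$
is the permutation representation on $\ell^2(G/P)=\ell^2(Ge)$, a
subspace of $\ell^2(\partial\tree)$. The \emph{commensurator}
$\comm_G(P)$ is the set of $g\in G$ for which $P\cap gPg^{-1}$ has
finite index in both $P$ and $gPg^{-1}$.

\begin{thm}[\cite{BG1,BG2}; inequivalence as in~\cite{DG}]
\label{thm:discrete}
Let $G$ be a discrete weakly branch group. For every ray $e$, one has
$\comm_G(P_e)=P_e$ and $\rho_{G/P_e}$ is irreducible. Rays in different
$G$-orbits give inequivalent representations.
\end{thm}
\begin{proof}
If $g\in\comm_G(P_e)$, then the $P_e$-orbit of $ge$ is finite, so $ge=e$
by Lemma~\ref{lem:finite}.

Let $T\colon\ell^2(Ge)\to\ell^2(Gx)$ be a bounded operator commuting
with $G$. The function $T\delta_e$ is square-summable and constant on
$P_e$-orbits, so by Lemma~\ref{lem:finite} it equals $\lambda\delta_e$
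for some $\lambda\in\C$. Hence $T\delta_{ge}=\lambda\delta_{ge}$ for all
$g\in G$. If $e\notin Gx$, this forces $T=0$. If $x=e$, then $T$ is
scalar; in particular the projection on a closed invariant subspace is
$0$ or $1$.
\end{proof}

A countable group has uncountably many orbits in $\partial\tree$, so it
has uncountably many inequivalent irreducible representations of this
form if it is weakly branch.

For profinite $G$, that is, closed in $\aut(\tree)$, the representation
$\rho_{G/P}$ acts instead on $L^2(G/P)$, for the invariant probability
measure. Let $L_n$ be the space of functions on $\partial\tree$ that
depend only on the first $n$ letters.

\begin{thm}[\cite{BG1}]\label{thm:profinite}
Let $G$ be a closed, spherically transitive subgroup of $\aut(\tree)$,
for instance a profinite branch group. Then
\[\rho_{G/P}=1\oplus\bigoplus_{n\ge0}
\bigl(\rho_{G/P_{n+1}}\ominus\rho_{G/P_n}\bigr).\]
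\end{thm}
\begin{proof}
The orbit $Ge$ is compact and dense, so $G/P=\partial\tree$, and the
invariant measure gives mass $q^{-n}$ to each cylinder of level $n$. The
subspace $L_n$ carries $\rho_{G/P_n}$, because $G/P_n=\Sigma^n$. These
subspaces increase from $L_0=\C$, and their union is dense in
$L^2(\partial\tree)$.
\end{proof}

\section{Hecke algebras and Gelfand pairs}\label{sec:hecke}
\begin{defnn}
The \emph{Hecke algebra} $\Hecke(G,S)$ of a subgroup $S$ is the algebra
of bounded operators commuting with $\rho_{G/S}$. When it is
commutative, $(G,S)$ is a \emph{Gelfand pair}.
\end{defnn}

In this section $G$ is any of the groups of Section~\ref{sec:examples}.

\begin{lem}\label{lem:orbits}
Let $e=000\dots$. Both $P$ and $P_n$ have exactly $1+(q-1)n$ orbits on
$\Sigma^n$, namely $\{0^n\}$ and the sets $0^ij\Sigma^{n-1-i}$ with
$0\le i<n$ and $j\ne0$.
\end{lem}
\begin{proof}
These sets are $P_n$-invariant by~\eqref{eq:shift}, so we must show that
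$P$ is transitive on each. Since $\Gg\le\tilde\Gg$, we may leave
$\tilde\Gg$ aside. We have $P=\{h\in H: h_{|0}\in P\}$, so
by~\eqref{eq:onto} the sections of $P$ at $0$ make up all of $P$. It
therefore suffices to treat $i=0$. Fix $j\ne0$ and set
\[Q=\{h_{|j}: h\in P\},\qquad N=\{h_{|j}: h\in H,\ h_{|0}=1\}.\]
Then $N\le Q\le G$, and $N$ is normal in $G$ by~\eqref{eq:onto}. We
claim that
\[G=QP.\]
This proves the lemma: it gives $Q\cdot0^m=G\cdot0^m=\Sigma^m$, so $P$
is transitive on $j\Sigma^m$ for all $m$. To check the claim, note that
all the generators other than $a$ lie in $P$.

\emph{The group $\Gg$.} From $b=(a,c)$ and $ada=(b,1)$ we get $a\in Q$
and $b\in N$. Now $H$ is generated by $b,aba\in N$ and $d,ada\in P$.
Hence $H\le NP$, and $G=H\cup aH\subseteq QP$.

\emph{A GGS group with $\varepsilon_j\ne0$.} Write
$h\mapsto(h_{|j},h_{|0})$ for $h\in H$. The conjugates $u_k=a^{-k}ua^k$
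satisfy $u_k\mapsto(u_{|k+j},u_{|k})$. Choose $l$ with
$\varepsilon_{-j}+l\varepsilon_j=0$. As $2j\ne0$,
\[u\mapsto(a^{\varepsilon_j},u),\qquad
u_{-j}u_j^{\,l}\mapsto(ua^{l\varepsilon_{2j}},1).\]
So $a\in Q$ and $ua^{l\varepsilon_{2j}}\in N$, whence $Q=G$.

\emph{A GGS group with $\varepsilon_j=0$.} The list $j,2j,\dots,(q-1)j$
runs through all nonzero residues, so it has consecutive terms $k,k+j$
with $\varepsilon_k=0\ne\varepsilon_{k+j}$. Then
$u_k\mapsto(a^{\varepsilon_{k+j}},1)$. So $a\in N$, and
$G=N\langle u\rangle\subseteq QP$.
\end{proof}

\begin{thm}[\cite{BG1}; \cite{Ki} for general GGS groups]
\label{thm:levels}
The representation $\rho_{G/P_n}$ is the sum of $1+(q-1)n$ pairwise
inequivalent irreducible representations: the trivial one and, for each
$i=0,\dots,n-1$, exactly $q-1$ further ones of degree $q^i$. Moreover
$\Hecke(G,P_n)\cong\C^{1+(q-1)n}$.
\end{thm}
This gives $n+1$ components for $\Gg$ and $\tilde\Gg$, and $2n+1$ for
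$\Gamma$, $\overline\Gamma$ and $\doverline\Gamma$.
\begin{proof}
The representation is $L_n\cong\ell^2(\Sigma^n)$ whatever the ray, so
take $e=000\dots$. Let $\omega$ be a primitive $q$th root of unity, and
let $V_{i,k}$ be the space of functions
\[x\mapsto\varphi(x_1\dots x_i)\,\omega^{kx_{i+1}},\qquad
\varphi\colon\Sigma^i\to\C.\]
It has dimension $q^i$, and is $G$-invariant by~\eqref{eq:shift}.
Fourier expansion in $x_{i+1}$ gives
$L_{i+1}=L_i\oplus V_{i,1}\oplus\dots\oplus V_{i,q-1}$. So $L_n$ is the
orthogonal sum of $\nu=1+(q-1)n$ nonzero invariant subspaces.

An element of $\Hecke(G,P_n)$ is determined by the image of
$\delta_{0^n}$, which is a $P_n$-invariant function. Hence
$\dim\Hecke(G,P_n)\le\nu$ by Lemma~\ref{lem:orbits}, and the projections
on the $\nu$ summands form a basis. A reducible summand, or an
equivalence between two summands, would give an element outside their
span.
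\end{proof}

\begin{thm}[\cite{BG1}; see also~\cite{Ki}]\label{thm:gelfand}
For every ray and every $n$, the pairs $(G,P_n)$ and $(G,P)$ are Gelfand
pairs, and $\Hecke(G,P)\cong\C$. If $\widehat G$ is the closure of $G$
in $\aut(\tree)$ or its profinite completion, and $\widehat P$ is the
stabiliser of the ray in $\widehat G$, then $(\widehat G,\widehat P)$ is
a Gelfand pair, and
$\Hecke(\widehat G,\widehat P)\cong\ell^\infty(\N)$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:levels} deals with $(G,P_n)$. The completion acts
through its map onto the closure, which has the same image as $G$ on
each level. By Theorems~\ref{thm:profinite} and~\ref{thm:levels},
$\rho_{\widehat G/\widehat P}$ is then a countably infinite sum of
pairwise inequivalent irreducible representations. By Schur's lemma its
commutant is $\ell^\infty(\N)$.

The five groups of~\cite{BG1} are known to be weakly branch, so
$\Hecke(G,P)\cong\C$ is a case of Theorem~\ref{thm:discrete}. To avoid
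quoting this, we check directly that $P_ex$ is infinite for all rays
$e\ne x$, which is all that the proof of that theorem uses. Again we may
leave $\tilde\Gg$ aside. By~\eqref{eq:onto} we may delete the common
prefix of $e$ and $x$. After applying a power of $a$, we have $e=0e'$
and $x=jx'$ with $j\neq0$. Then $P_ex\supseteq j(Nx')$, with $N$ as in
the proof of Lemma~\ref{lem:orbits}. In the three cases of that proof,
$G/N$ is generated by $a$ and $d$, by $a$, and by $u$ respectively.
Since $(ad)^4=(b,b)^2=1$, it is always finite. As $Gx'$ is infinite, so
is $Nx'$.
\end{proof}

\end{document}
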